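\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short proof of pointwise equidistribution]{A short proof of pointwise equidistribution with an error rate and for unbounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleinbock, Shi and Weiss proved that, under a weighted diagonal flow on $\SL_d(\R)/\SL_d(\Z)$, almost every point of every orbit of the associated block unipotent group equidistributes with error $o(T^{-1/2}\log^{3/2+\varepsilon}T)$. We give a short proof whose only dynamical input is exponential mixing. A union bound over lattice vectors replaces quantitative nondivergence, and a single thickening gives double equidistribution without any prior equidistribution theorem. The same two estimates yield their theorem on unbounded functions, for every base lattice and a wider class of functions, without Schmidt's counting theorem.
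\end{abstract}

\maketitle

\section{Introduction}

Let $m,n$ be positive integers and $d=m+n$. Put $G=\SL_d(\R)$, and let $X=G/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, with its invariant probability measure $\mu$. Fix positive weights with $a_1+\dots+a_m=b_1+\dots+b_n=1$. Write $M$ for the space of real $m\times n$ matrices, equipped with Lebesgue measure, and set
\[
g_t=\diag(e^{a_1t},\dots,e^{a_mt},e^{-b_1t},\dots,e^{-b_nt}),\qquad
u(\vartheta)=\begin{pmatrix}1_m&\vartheta\\0&1_n\end{pmatrix}
\]
for $t\in\R$ and $\vartheta\in M$.

By the ergodic theorem, the $g_t$-trajectory of $\mu$-almost every lattice is equidistributed. Diophantine applications call for the same conclusion on an orbit of $U=u(M)$. Such an orbit is $\mu$-null, and for unequal weights it does not even fill an unstable leaf. Shi \cite{Shi20} showed that almost every point on it is nevertheless equidistributed. The first main theorem of Kleinbock, Shi and Weiss \cite{KSW} supplies a rate.

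\begin{thm}[{\cite[Theorem 1.1]{KSW}}]\label{thm:rate}
For each $\Lambda\in X$, $\varphi\in C_c^\infty(X)$ and $\varepsilon>0$, almost all $\vartheta\in M$ satisfy
\[
\frac1T\int_0^T\varphi\big(g_tu(\vartheta)\Lambda\big)\dd t
=\int_X\varphi\dd\mu+o\big(T^{-1/2}\log^{\frac32+\varepsilon}T\big).
\]
\end{thm}

The difficulty lies in estimating the correlations
\begin{equation}\label{eq:I}
I(t,w)=\int_M f(\vartheta)\,\varphi\big(g_tu(\vartheta)\Delta\big)\,\psi\big(g_wu(\vartheta)\Lambda\big)\dd\vartheta .
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{KSW}}]\label{thm:double}
For some $\delta>0$, depending only on the weights, the estimate
\[
I(t,w)=\int_Mf\dd\vartheta\int_X\varphi\dd\mu\int_X\psi\dd\mu
+O_{f,\varphi,\psi,L}\big(e^{-\delta\min(t,w,|w-t|)}\big)
\]
holds for all $f\in C_c^\infty(M)$, $\varphi,\psi\in C_c^\infty(X)$, compact $L\subset X$, $\Delta,\Lambda\in L$ and $t,w\ge0$.
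\end{thm}

In \cite{KSW} this is assembled from three results of Kleinbock and Margulis \cite{KM12}: effective equidistribution of weighted translates, a local equidistribution theorem for equal weights, and a nondivergence estimate. The last of these rests on the theory of $(C,\alpha)$-good functions \cite{KM98} and on a representation-theoretic lemma from \cite{KW}. The generalizations by Shi \cite{Shi21} and by Bj\"orklund and Gorodnik \cite{BG} keep this architecture. Aggarwal and Gorodnik \cite{AG}, who treat self-similar measures, start from effective equidistribution for one weight and control the cusp by a height function built from exterior powers. When $U$ is the full unstable horospherical subgroup, Kim and Mor \cite{KiM} improve the logarithmic factor in Theorem \ref{thm:rate} by combining effective equidistribution and quantitative nondivergence with martingales.

The proof below uses none of these results. Apart from classical geometry of numbers, it quotes only exponential mixing with respect to $\mu$. Two observations make this possible.

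\begin{enumerate}
\item Nondivergence follows from a union bound. If one adds up, over the vectors of $\Lambda$, the measure of the set of $\vartheta$ that make that vector short, the sum already has the right order of magnitude (Lemma \ref{lem:count}).
\item There is no need to cut the orbit into pieces, equidistribute each piece and reassemble them. We insert an element $g\in G$ into the whole integral \eqref{eq:I}, at a place where the result is Lipschitz in $g$ uniformly in $t$ and $w$. Averaging over $g$ then produces matrix coefficients (Proposition \ref{prop:key}). Single equidistribution comes out as a special case.
\end{enumerate}

The second main theorem of \cite{KSW} concerns unbounded functions, and our two estimates prove it as well. Let $\lambda(\Lambda)$ be the smallest supremum norm of a nonzero vector of $\Lambda$. By Minkowski's theorem, $\lambda\le1$ on $X$.

\begin{thm}\label{thm:unbdd}
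Let $\Lambda\in X$. Almost every $\vartheta\in M$ has the following property. If $\varphi:X\to\R$ is continuous at $\mu$-almost every point and $|\varphi|\le C\lambda^{-\beta}$ for some $C>0$ and $0<\beta<d$, then
\[
\lim_{T\to\infty}\frac1T\int_0^T\varphi\big(g_tu(\vartheta)\Lambda\big)\dd t=\int_X\varphi\dd\mu .
\]
\end{thm}

In \cite[Theorem 1.3]{KSW} the lattice is $\Z^d$ and the growth condition is $|\varphi|\le C\alpha$, where $1/\alpha(\Lambda)$ is the least covolume of a subgroup of $\Lambda$ in its span. By Minkowski's theorem a subgroup of rank $k<d$ has covolume $\gg\lambda^k$, while a subgroup of rank $d$ has covolume at least $1$. Thus $\alpha\ll\lambda^{-(d-1)}$, and that theorem is contained in the case $\beta=d-1$. Its proof in \cite{KSW} depends on a weighted form of Schmidt's counting theorem \cite{Sch}. The extension to arbitrary $\Lambda$ is due to Alam and Ghosh \cite{AlG}, who also go through a counting theorem of Schmidt's type. We need no asymptotic count.

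Several of our ingredients are borrowed. Thickening is Margulis's method; see \cite{KM96}. Splitting off an equal-weight factor from $g_w$, and the injectivity radius bound in Lemma \ref{lem:bump}, come from \cite{KM12}. Choosing the splitting in terms of $w-t$ is an idea of \cite{KSW}; see also \cite{BG}. Lemma \ref{lem:count} adapts the argument for the convergence half of the Khintchine--Groshev theorem. For related bounds see \cite{BG}, where moments of Siegel transforms are estimated for $\Lambda=\Z^d$, and \cite[\S2]{Kim}, where a cusp estimate with exponent $d$ is deduced from equidistribution for equal weights. The dyadic argument in \S\ref{sec:rate} is classical \cite{GK,Sch} and is the one used in \cite{KSW}. The truncation in \S\ref{sec:unbdd} follows the usual proof of the strong law of large numbers; Siegel transforms are truncated in a similar spirit in \cite{BG}.

We count short vectors in \S\ref{sec:count} and prove Theorem \ref{thm:double} in \S\ref{sec:double}. Theorem \ref{thm:rate} follows in \S\ref{sec:rate}, and Theorem \ref{thm:unbdd} in \S\ref{sec:unbdd}.

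\section{Counting short vectors}\label{sec:count}

Vectors carry the supremum norm and matrices the corresponding operator norm, which is monotone in the absolute values of the entries. Lebesgue measure is denoted by $|\cdot|$. Implied constants may always depend on the weights. For
\[
z=\diag(A_1,\dots,A_m,B_1^{-1},\dots,B_n^{-1})\in G,\qquad A_i,B_j>0,
\]
let $\lfloor z\rfloor$ be the smallest of the numbers $A_i,B_j$. In particular $\lfloor g_t\rfloor=e^{\kappa t}$ for $t\ge0$, where $\kappa$ is the smallest weight.

\begin{lem}\label{lem:count}
Let $L\subset X$ be compact and let $\Omega\subset M$ be a ball. If $\Lambda\in L$, $0<r\le1$ and $\lfloor z\rfloor\ge1/r$, then
\[
\big|\{\vartheta\in\Omega:\lambda\big(zu(\vartheta)\Lambda\big)<r\}\big|\ll_{L,\Omega}r^d .
\]
\end{lem}

\begin{proof}
Put $\lambda_0=\min_L\lambda>0$ and $P=\prod A_i=\prod B_j$. We may assume that $r\le\lambda_0/2$, since otherwise the bound is trivial. For $\bv=(\bx,\by)\in\R^m\times\R^n$, the condition $\|zu(\vartheta)\bv\|<r$ reads
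\begin{equation}\label{eq:short}
|x_i+(\vartheta\by)_i|<r/A_i\quad(i\le m),\qquad |y_j|<rB_j\quad(j\le n).
\end{equation}
Call a nonzero $\bv\in\Lambda$ \emph{relevant} if \eqref{eq:short} holds for some $\vartheta\in\Omega$. Such a vector has $\|\bx\|\le\lambda_0/2+O(\|\by\|)$ and $\|\bv\|\ge\lambda_0$. Hence
\begin{equation}\label{eq:cone}
\|\by\|\gg1\qquad\text{and}\qquad\|\bx\|\ll\|\by\|.
\end{equation}

Fix a relevant $\bv$ and choose $j$ with $|y_j|=\|\by\|$. Once the other columns of $\vartheta$ are fixed, \eqref{eq:short} confines each $\vartheta_{ij}$ to an interval of length $2r/(A_i\|\by\|)$. So the measure in question is
\[
\ll r^mP^{-1}\sum_{\bv\text{ relevant}}\|\by\|^{-m}.
\]

Tile $\R^n$ by unit cubes, and consider the relevant vectors whose component $\by$ lies in one given cube. By \eqref{eq:cone} there is $R\ge1$ such that all of them satisfy $\|\by\|\asymp R$ and $\|\bx\|\ll R$. They are $\lambda_0$-separated, so there are $O(R^m)$ of them, and they contribute $O(1)$ to the sum. Since $rB_j\ge1$, at most $\prod(2rB_j+2)\le4^nr^nP$ cubes meet the box $\{|y_j|<rB_j\}$. The sum is therefore $O(r^nP)$.
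\end{proof}

\section{Effective double equidistribution}\label{sec:double}

Let $\cS=\R+C_c^\infty(X)$. Fix a basis of the Lie algebra of $G$, and let its elements act on functions on $X$ or $G$ by $Y\psi(x)=\frac{\mathrm d}{\mathrm d\tau}\psi(\exp(\tau Y)x)|_{\tau=0}$. We write $\|\psi\|_k$ for the largest supremum norm of a derivative of $\psi$ of order at most $k$. Then
\begin{equation}\label{eq:lip}
|\psi(gx)-\psi(x)|\ll\|\psi\|_1\,\|g-1\|\qquad(\psi\in\cS,\ g\in G,\ x\in X),
\end{equation}
by the mean value theorem when $g$ is near $1$, and trivially otherwise. Our dynamical input is exponential mixing of the equal-weight flow
\[
h_s=\diag(e^{s/m}1_m,\,e^{-s/n}1_n).
\]

\begin{prop}[{\cite[Corollary 3.5]{KM99}; see also \cite[Theorem 2.1]{KM12}}]\label{prop:mix}
There are $\gamma>0$ and $\ell\ge1$ such that, for all $s\ge0$ and $\psi,\rho\in\cS$ with $\int_X\psi\dd\mu=0$,
\[
\Big|\int_X\psi(h_sx)\rho(x)\dd\mu(x)\Big|\ll e^{-\gamma s}\|\psi\|_\ell\|\rho\|_\ell .
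\]
\end{prop}

The references state this with $L^2$ Sobolev norms, which our norms dominate.

Let $\mathrm dg$ be the Haar measure on $G$ that projects locally to $\mu$, and put $N=\ell+\dim G$. For $0<\sigma\le1/4$ let $V_\sigma=\{g\in G:\|g-1\|<\sigma\}$. Rescaling a bump function in exponential coordinates gives a nonnegative $\rho_\sigma\in C_c^\infty(V_\sigma)$ with $\int\rho_\sigma\dd g=1$ and $\|\rho_\sigma\|_\ell\ll\sigma^{-N}$.

\begin{lem}\label{lem:bump}
Let $x\in X$, $0<r\le\lambda(x)$ and $\sigma=r^d/4$. For $s\ge0$ and $\psi\in\cS$ with $\int_X\psi\dd\mu=0$,
\[
\Big|\int_G\rho_\sigma(g)\,\psi(h_sgx)\dd g\Big|\ll\sigma^{-N}e^{-\gamma s}\|\psi\|_\ell .
\]
\end{lem}

\begin{proof}
It is enough to show that $g\mapsto gx$ is injective on $V_\sigma$. For then $gx\mapsto\rho_\sigma(g)$, extended by zero, is a function in $C_c^\infty(X)$ with the same norm as $\rho_\sigma$, and Proposition \ref{prop:mix} applies.

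Suppose that $gx=g'x$ with $g,g'\in V_\sigma$. By Minkowski's second theorem \cite[Chapter VIII]{Ca}, the product of the successive minima of $x$ is at most $1$. So $x$ contains $d$ independent vectors $\bv$ with $\|\bv\|\le r^{1-d}$. For each of them, $g\bv-g'\bv$ lies in $gx$ and has norm at most $2\sigma r^{1-d}=r/2$. As $\lambda(gx)\ge3r/4$, this vector vanishes. Hence $g=g'$.
\end{proof}

All three theorems will follow from the next estimate.

\begin{prop}\label{prop:key}
There is $\delta>0$ with the following property. Let $f\in C_c^\infty(M)$ and let $L\subset X$ be compact. If $\Delta,\Lambda\in L$, $\varphi,\psi\in\cS$ and $\int_X\psi\dd\mu=0$, then the integral \eqref{eq:I} satisfies
\[
|I(t,w)|\ll_{f,L}\|\varphi\|_1\|\psi\|_\ell\,e^{-\delta(w-t)}\qquad(w\ge t\ge0).
\]
\end{prop}

\begin{proof}
Normalize so that $\|\varphi\|_1=\|\psi\|_\ell=1$. Put $s=\kappa(w-t)/2$ and $z=h_{-s}g_w$. Then
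\begin{equation}\label{eq:z}
\lfloor z\rfloor\ge\lfloor zg_{-t}\rfloor\ge e^{\kappa(w-t)-s}=e^s .
\end{equation}
Write $W(\vartheta)=f(\vartheta)\varphi(g_tu(\vartheta)\Delta)$ and $x_\vartheta=zu(\vartheta)\Lambda$, and define
\[
J(g)=\int_MW(\vartheta)\,\psi(h_s\,g\,x_\vartheta)\dd\vartheta\qquad(g\in G),
\]
so that $I(t,w)=J(1)$. Let $e^{-s}\le r\le1$ and $\sigma=r^d/4$.

\smallskip
\emph{Step 1: $J(g)=J(1)+O(\sigma)$ for $g\in V_\sigma$.} Let $g_{11},g_{12}$ be the upper blocks of $g$, and put $\xi=g_{11}^{-1}g_{12}$. Then $g=p\,u(\xi)$, where $p$ is block lower triangular and $\|p-1\|,\|\xi\|\ll\sigma$. The entries of $h_s(p-1)h_{-s}$ are no larger in absolute value than those of $p-1$. So \eqref{eq:lip} gives $J(g)=J(u(\xi))+O(\sigma)$.

Define $\xi'$ and $\xi''$ by
\[
u(\xi')=z^{-1}u(\xi)z,\qquad u(\xi'')=g_tu(\xi')g_{-t}=(zg_{-t})^{-1}u(\xi)(zg_{-t}).
\]
We have $\xi'_{ij}=\xi_{ij}/(A_iB_j)$, and likewise for $\xi''$, so \eqref{eq:z} shows that $\|\xi'\|,\|\xi''\|\le\|\xi\|$. Since $u(\xi)x_\vartheta=x_{\vartheta+\xi'}$,
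\[
J(u(\xi))=\int_MW(\vartheta-\xi')\,\psi(h_sx_\vartheta)\dd\vartheta .
\]
By \eqref{eq:lip} again,
\[
W(\vartheta-\xi')=f(\vartheta-\xi')\,\varphi\big(u(-\xi'')g_tu(\vartheta)\Delta\big)=W(\vartheta)+O(\sigma),
\]
and the error vanishes outside a fixed bounded set. Thus $J(u(\xi))=J(1)+O(\sigma)$.

\smallskip
\emph{Step 2: averaging over $g$.} By Step 1 and Fubini's theorem,
\[
I(t,w)=\int_MW(\vartheta)\Big(\int_G\rho_\sigma(g)\,\psi(h_sgx_\vartheta)\dd g\Big)\dd\vartheta+O(\sigma).
\]
When $\lambda(x_\vartheta)\ge r$, Lemma \ref{lem:bump} bounds the inner integral by $O(\sigma^{-N}e^{-\gamma s})$. The remaining $\vartheta$ in the support of $f$ have measure $O(r^d)$, by Lemma \ref{lem:count} and \eqref{eq:z}. For them the inner integral is at most $1$ in absolute value. Hence
\[
|I(t,w)|\ll r^d+r^{-dN}e^{-\gamma s}.
\]
Take $r=e^{-\eta s}$ with $\eta=\min\big(1,\frac{\gamma}{d(N+1)}\big)$. Both terms are then at most $e^{-d\eta s}$, so $\delta=d\eta\kappa/2$ works.
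\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
By symmetry we may assume that $w\ge t$. Proposition \ref{prop:key}, applied to the functions $\varphi$ and $\psi-\int\psi\dd\mu$, gives
\[
I(t,w)=\int_X\psi\dd\mu\int_Mf(\vartheta)\,\varphi\big(g_tu(\vartheta)\Delta\big)\dd\vartheta+O(e^{-\delta(w-t)}).
\]
Apply it once more, to the functions $1$ and $\varphi-\int\varphi\dd\mu$ at the times $0$ and $t$. This shows that the last integral equals $\int f\dd\vartheta\int\varphi\dd\mu+O(e^{-\delta t})$.
\end{proof}

\section{Pointwise equidistribution with an error rate}\label{sec:rate}

From now on fix $\Lambda\in X$ and write $y_t=g_tu(\vartheta)\Lambda$. Fix also a nonnegative $f\in C_c^\infty(M)$ and let $\mathrm d\nu=f\dd\vartheta$. Countably many sets $\{f>0\}$ cover $M$, so it suffices to prove each almost everywhere statement with respect to $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
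Let $F_t=\varphi(y_t)-\int_X\varphi\dd\mu$, regarded as a function of $\vartheta$. By Proposition \ref{prop:key}, $|\int F_tF_w\dd\nu|\ll e^{-\delta|w-t|}$. So every bounded interval $E\subset[0,\infty)$ satisfies
\[
\int\Big(\int_EF_t\dd t\Big)^2\dd\nu\ll|E|.
\]
For $k\ge1$ let $Z_k$ be the sum of $(\int_EF_t\dd t)^2$ over the dyadic intervals $E=[j2^i,(j+1)2^i]\subset[0,2^k]$ with $0\le i<k$. Then $\int Z_k\dd\nu\ll k2^k$, so the series $\sum_k2^{-k}k^{-2-2\varepsilon}Z_k$ has finite integral. Its terms therefore tend to zero $\nu$-almost everywhere; that is, $Z_k=o(2^kk^{2+2\varepsilon})$.

Let $2^{k-1}\le T<2^k$. The binary expansion of the integer part of $T$ divides $[0,T]$ into at most $k$ of these dyadic intervals and one interval of length less than $1$. By the Cauchy--Schwarz inequality,
\[
\Big|\int_0^TF_t\dd t\Big|\le(kZ_k)^{1/2}+O(1)=o\big(T^{1/2}\log^{\frac32+\varepsilon}T\big).\qedhere
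\]
\end{proof}

\section{Pointwise equidistribution for unbounded functions}\label{sec:unbdd}

Given Theorem \ref{thm:rate}, only uniform integrability is missing. Siegel's mean value theorem \cite{Si} gives $\mu\{\lambda<r\}\le(2r)^d$, so $\lambda^{-\beta}$ is $\mu$-integrable for $0<\beta<d$. We need a matching bound along trajectories.

\begin{lem}\label{lem:ui}
Let $d/2<\beta<d$ and $H=\lambda^{-\beta}$. For almost every $\vartheta\in M$,
\[
\sup_{T\ge1}\frac1T\int_0^TH(y_t)\dd t<\infty .
\]
\end{lem}

\begin{proof}
Put $q=d/\beta\in(1,2)$, and let $T\ge2$ be a power of $2$ so large that $e^{\kappa T}\ge T^{1/\beta}$. Implied constants will not depend on $T$. Lemma \ref{lem:count}, with $z=g_t$ and $r=R^{-1/\beta}$, gives
\begin{equation}\label{eq:tail}
\nu\{H(y_t)>R\}\ll R^{-q}\qquad(t\ge T,\ 1\le R\le T).
\end{equation}

Truncate $H$ at height $T$ and smooth it at a fixed scale:
\[
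\chi(x)=\int_G\rho_{1/4}(g)\min\big(H(g^{-1}x),T\big)\dd g .
\]
Since $H(gx)\asymp H(x)$ for $g$ in any compact set, we have $\chi\asymp\min(H,T)$. In particular $\int\chi\dd\mu\ll1$. By Mahler's criterion $\chi=T$ outside a compact set, so $\chi\in\cS$. Derivatives fall on $\rho_{1/4}$, so $\|\chi\|_\ell\ll T$.

Let $F_t=\chi(y_t)-\int\chi\dd\mu$. For $t\ge T$, \eqref{eq:tail} yields
\[
\int F_t^2\dd\nu\ll1+\int_1^TR^{1-q}\dd R\ll T^{2-q}.
\]
Together with the Cauchy--Schwarz inequality and Proposition \ref{prop:key}, this gives
\[
\Big|\int F_tF_w\dd\nu\Big|\ll\min\big(T^{2-q},\,T^2e^{-\delta|w-t|}\big)\qquad(t,w\ge T).
\]
Use the first bound when $|w-t|\le2\delta^{-1}\log T$ and the second otherwise. We obtain $\int(\int_T^{2T}F_t\dd t)^2\dd\nu\ll T^{3-q}\log T$. By Chebyshev's inequality and \eqref{eq:tail}, outside a set of $\nu$-measure $O(T^{1-q}\log T)$ we have both
\[
\int_T^{2T}F_t\dd t\le T\qquad\text{and}\qquad H(y_j)\le T\ \text{ for all integers }j\in[T,2T].
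\]
The second condition gives $H(y_t)\ll T$, and hence $H(y_t)\ll\chi(y_t)$, for all real $t\in[T,2T]$. The first then gives $\int_T^{2T}H(y_t)\dd t\ll T$.

As $q>1$, the exceptional measures are summable over powers of $2$. By the Borel--Cantelli lemma, for $\nu$-almost every $\vartheta$ the last bound holds for all large $T=2^k$. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbdd}]
Let $\mu_T$ be the distribution of $y_t$ for $t$ uniform in $[0,T]$. Choose a countable subset of $C_c^\infty(X)$ that is uniformly dense in $C_c(X)$. Almost every $\vartheta$ satisfies Theorem \ref{thm:rate} for all functions in this subset, and Lemma \ref{lem:ui} for all rational exponents in $(d/2,d)$. Fix such a $\vartheta$. Then $\mu_T\to\mu$ against $C_c(X)$. The limit is a probability measure, so by the portmanteau theorem the convergence extends to bounded Borel functions that are continuous $\mu$-almost everywhere.

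Let $\varphi$ and $\beta$ be as in the statement. Squeezing $\varphi$ between its semicontinuous envelopes, which satisfy the same hypotheses, we may assume that it is Borel. Choose a rational $\beta'$ with $\max(\beta,d/2)<\beta'<d$. The truncation $\varphi_R=\max(-R,\min(\varphi,R))$ satisfies $\int\varphi_R\dd\mu_T\to\int\varphi_R\dd\mu$, and
\[
|\varphi-\varphi_R|\le R^{1-\beta'/\beta}|\varphi|^{\beta'/\beta}\ll R^{1-\beta'/\beta}\lambda^{-\beta'} .
\]
The integrals of $\lambda^{-\beta'}$ with respect to $\mu$ and to all $\mu_T$, $T\ge1$, are uniformly bounded. Letting $T\to\infty$ and then $R\to\infty$ completes the proof.
\end{proof}

\end{document}
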